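# Uniqueness and nondegeneracy of positive solutions of the defocusing Gross–Pitaevskii–Poisson equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $-\Delta u+\lambda u+u^3=(I_\alpha*u^2)u$ has exactly one positive solution in $H^1(\mathbb R^3)$ up to translation, for every $\lambda>0$ and every Riesz order $\alpha\in(0,3)$, and that this solution is nondegenerate. For $\alpha\ge1$, which includes Newtonian gravity, the mass increases strictly with $\lambda$. Hence the positive solution of given mass is unique, minimises the energy and is orbitally stable. For $\alpha<1$ every large mass carries exactly two positive solutions. This answers questions of Molle, Moroz and Riey.

## 1. Introduction

Let $I_\alpha(x)=A_\alpha|x|^{\alpha-3}$ be the kernel of $(-\Delta)^{-\alpha/2}$ in $\mathbb R^3$, where $0<\alpha<3$. We study
$$-\Delta u+\lambda u+\varepsilon u^3=(I_\alpha*u^2)u,\qquad u\in H^1(\mathbb R^3),\quad \lambda>0,\ \varepsilon\ge0. \tag{1}$$
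For $\varepsilon=1$ this is the defocusing Gross–Pitaevskii–Poisson equation. When $\alpha=2$ it describes self-gravitating Bose–Einstein condensates [3]. Put
$$M=\int u^2,\quad T=\int|\nabla u|^2,\quad B=\int u^4,\quad D=\int (I_\alpha*u^2)u^2,\quad E=\frac T2+\frac{\varepsilon B-D}4 .$$
A *ground state* is a nontrivial solution of least action $E+\lambda M/2$. The linearised operators are
$$L_-=-\Delta+\lambda+\varepsilon u^2-I_\alpha*u^2,\qquad L_+\phi=L_-\phi+2\varepsilon u^2\phi-2u\,I_\alpha*(u\phi).$$

### Previous results

For the Choquard equation, $\varepsilon=0$, with $\alpha=2$, uniqueness is due to Lieb [10] and Ma–Zhao [12], and nondegeneracy to Lenzmann [9] and Wei–Winter [16]. Other orders were settled very recently. Gu–Yang [8] treated mass-critical ground states, Xia–Zhang–Zhang [18] treated $\alpha\ge2$, and Fan–Li–Zhang [6] treated all $\alpha$. Uniqueness is also known for the Thomas–Fermi problem, in which the Laplacian is dropped [1, 4, 5].

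For $\varepsilon=1$, Liu–Moroz [11] constructed ground states and studied their limits. Molle–Moroz–Riey [13] constructed solutions of prescribed mass and left the following open:

- uniqueness of ground states, which they describe as "entirely open";
- for $\alpha<1$, whether their two families of mountain pass solutions (types I and II) coincide with each other and with the ground states of small frequency;
- for $\alpha<1$, whether the branches join at a single fold;
- for $\alpha=1$, the sharp behaviour of the minimal energy at the critical mass.

To my knowledge, uniqueness at all frequencies was not known for any $\alpha$. The proofs in [6, 18] use the monotonicity of the effective potential and the scaling symmetry. Neither is available when $\varepsilon>0$.

### New results

**Theorem 1.** *Let $0<\alpha<3$, $\lambda>0$ and $\varepsilon\ge0$. Then (1) has exactly one positive solution $u$ up to translation. It is radially decreasing and depends analytically on $(\lambda,\varepsilon)$. The operator $L_+$ has exactly one negative eigenvalue, and*
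$$\ker L_+=\operatorname{span}\{\partial_1u,\partial_2u,\partial_3u\}.$$
*Every ground state is a translate of $\pm u$.*

The case $\varepsilon=0$ is contained in [6], which we do not use. Write $u_\lambda$ for the solution with $\varepsilon=1$, and $M(\lambda)$, $E(\lambda)$ for its mass and energy. Write $w_\varepsilon$ for the solution with $\lambda=1$.

**Theorem 2.** *Let $1\le\alpha<3$. Put $M_*=0$ if $\alpha>1$, and $M_*=\|w_0\|_2^2$ if $\alpha=1$.*

*(a) $M'>0$, and $M$ maps $(0,\infty)$ onto $(M_*,\infty)$. Thus each mass above $M_*$ carries exactly one positive solution up to translation, and no other mass carries any.*

*(b) Up to translation and phase, $u_\lambda$ is the unique minimiser of the energy at its mass. It is orbitally stable in $H^1$ under $i\psi_t=-\Delta\psi+|\psi|^2\psi-(I_\alpha*|\psi|^2)\psi$.*

*(c) If $\alpha=1$, then as $M\downarrow M_*$,*
$$\lambda\sim\frac{16(M-M_*)^2}{9\|w_0\|_4^8},\qquad E\sim-\frac{8(M-M_*)^3}{27\|w_0\|_4^8}.$$

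**Theorem 3.** *Let $0<\alpha<1$.*

*(a) $M(\lambda)\to\infty$ as $\lambda\to0$ and as $\lambda\to\infty$. For small $\lambda$ we have $M'<0<E$, and for large $\lambda$ we have $E<0<M'$.*

*(b) Every sufficiently large mass carries exactly two positive solutions up to translation. One is the energy minimiser. The other is a ground state of small frequency, and equals both the type I and the type II solution of [13].*

*(c) If $\alpha$ is sufficiently close to $1$, then $M'$ has exactly one zero.*

Whether (c) holds for all $\alpha<1$ remains open.

### Method

For $\alpha\le2$ there are three steps.

1. An $L^2$-isometry carries a hyperplane of radial density perturbations into the sector of angular momentum one. It preserves the local term and increases the Riesz term. The translation mode then bounds $L_+$ below by a local form.
2. A two-point maximum principle in $\mathbb R^5$ shows that $u^{-2/(2+\alpha)}$ is a convex function of $|x|^2$.
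3. With this convexity, the local form is an explicit sum of nonnegative terms.

For $\alpha\ge2$ a Perron–Frobenius argument suffices. The case $k=3$ of our isometry is the infinitesimal form of the height function interpolation of Delgadino–Yan–Yao [5]. We deduce uniqueness from nondegeneracy by a mountain pass argument, as in [18].

## 2. Preliminaries

Let $u$ be any positive solution of (1), and put
$$\rho=u^2,\qquad V=I_\alpha*\rho,\qquad W=V-\varepsilon\rho .$$
It is known that $u\in L^1\cap W^{2,p}$ for all $1<p<\infty$ ([11, §4], [14, Proposition 4.1]). Since $W\to0$ at infinity, comparison and elliptic estimates show that $u$ is smooth and decays exponentially with all its derivatives. Write $\|\phi\|_\lambda^2=\int(|\nabla\phi|^2+\lambda\phi^2)$.

**Lemma 4.** *After a translation, $u$ is radial and nonincreasing.*

*Proof.* We use moving planes in integral form, as in [12]. Let $u_c,V_c$ be the reflections of $u,V$ in $\{x_1=c\}$. Put $z=(u-u_c)^+\mathbf 1_{\{x_1>c\}}$ and $A_c=\{z>0\}$. Since $I_\alpha$ is radially decreasing, $V-V_c\le 2I_\alpha*(uz)$ on $\{x_1>c\}$.

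Test the difference of the equations with $z$ and discard the cubic term, which has a favourable sign. For a large finite $p$ with $V\in L^p$, the Hardy–Littlewood–Sobolev inequality gives
$$\|z\|_\lambda^2\le\int Vz^2+2\int (I_\alpha*(uz))uz\le C\Big(\|V\|_{L^p(A_c)}+\|u\|^2_{L^{12/(3+\alpha)}(A_c)}\Big)\|z\|_\lambda^2 .$$
So $z=0$ for large $c$. Let $c_0$ be the least number such that $z=0$ for all $c\ge c_0$. It is finite because $u$ decays.

By the strong maximum principle, either $u_{c_0}\equiv u$ or $u_{c_0}>u$ on $\{x_1>c_0\}$. In the second case $\mathbf 1_{A_c}\to0$ a.e. as $c\to c_0$, and the estimate contradicts the minimality of $c_0$. The same argument applies in every direction. ∎

From now on $r=|x|$. A prime denotes $\partial_r$ and **a dot denotes $r\partial_r$**. For radial profiles put $\langle F,G\rangle=\int_0^\infty FG\,r^2dr$.

If $\mathcal Y$ is a spherical harmonic of degree $\ell$, then $I_\alpha*(F\mathcal Y)=(J_\ell F)\mathcal Y$. By Bochner's relation [15, Ch. IV],
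$$J_\ell F=r^\ell I^{[3+2\ell]}(r^{-\ell}F),$$
where $I^{[n]}$ is the Riesz potential of order $\alpha$ in $\mathbb R^n$. Thus $J_\ell$ has a positive symmetric kernel, and Cauchy–Schwarz gives
$$\langle F,J_\ell F\rangle\le\int_0^\infty\frac{J_\ell F_0}{F_0}F^2r^2dr\qquad\text{for any }F_0\text{ of one strict sign.} \tag{2}$$
In this sector $L_+$ acts as
$$L_\ell\phi=-\phi''-\tfrac2r\phi'+\Big(\tfrac{\ell(\ell+1)}{r^2}+\lambda-W+2\varepsilon\rho\Big)\phi-2uJ_\ell(u\phi).$$
Let $Q_\ell$ be its quadratic form. With $\Lambda u=\dot u+\frac32u$, direct differentiation gives
$$L_1u'=0,\qquad L_0u=-2Wu,\qquad L_0\Lambda u=\big((\alpha-1)V+\varepsilon\rho-2\lambda\big)u. \tag{3}$$

We have $-V'/r=I^{[5]}(-\rho'/r)>0$. The equation $L_1u'=0$, read in $\mathbb R^5$, is
$$(-\Delta+\lambda-V+3\varepsilon\rho)(-u'/r)=-uV'/r>0 .$$
Hence $-u'/r>0$ everywhere, including at $r=0$.

Put $X=I^{[5]}\rho$ and $Y=V-X$. Then
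$$J_1\rho'=V',\quad J_1(r\rho)=rX,\quad J_1(r\dot\rho)=r(\dot X-\alpha X),\quad J_2\dot\rho=\dot X,\quad \dot Y+3Y=\alpha V. \tag{4}$$
The third identity is dilation covariance. The fourth follows by applying $\partial_2$ to $I_\alpha*(x_1\rho)=x_1X$. For the fifth, take the divergence of $I_\alpha*(x\rho)=xX$ and use $J_0\dot\rho=\dot V-\alpha V$. In particular,
$$Y(r)=\alpha\int_0^1V(rs)s^2ds\quad\text{is strictly decreasing.} \tag{5}$$

Finally, define
$$P=-\dot\rho/\rho>0,\qquad q=\dot P/P,\qquad \Omega=2r^2\dot W/P .$$
Equation (1) and its derivative become
$$4r^2(W-\lambda)=P(2q+2-P),\qquad \Omega=\dot q+q^2-(1+P)q+P-2. \tag{6}$$

## 3. Comparison of angular momentum sectors

**Lemma 5.** *For $\ell\ge1$ we have $J_\ell\le J_1$ as quadratic forms. Moreover, let $h\in C_c^\infty(0,\infty)$ and $2\le k\le3$, and put*
$$g=\dot h+kh,\qquad G=\dot h+(3-k)h .$$

*(a) $\langle g,g\rangle=\langle G,G\rangle$.*

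*(b) If $k=3$, then $\langle g,J_0g\rangle=\langle G,J_2G\rangle$.*

*(c) If $\alpha\le2$, then $\langle g,J_0g\rangle\le\langle G,J_1G\rangle$.*

*Proof.* Part (a) holds because $r^2(g^2-G^2)=(2k-3)(r^3h^2)'$.

For the rest we use the classical Mellin diagonalisation (see [19]). With
$$\widehat F(\tau)=(2\pi)^{-1/2}\int_0^\infty F(r)\,r^{(1+\alpha)/2+i\tau}dr,$$
it reads
$$\langle F,J_\ell F\rangle=\int_{\mathbb R}\sigma_\ell|\widehat F|^2d\tau,\qquad 
\sigma_\ell(\tau)=2^{-\alpha}\left|\frac{\Gamma\big(\frac{2\ell+3-\alpha}4+\frac{i\tau}2\big)}{\Gamma\big(\frac{2\ell+3+\alpha}4+\frac{i\tau}2\big)}\right|^2 .$$
The function $\operatorname{Re}(\log\Gamma)''$ is bounded and harmonic on $\{\operatorname{Re}z\ge\frac12\}$. Its value at $\frac12+iy$ is $\pi^2/(2\cosh^2\pi y)$, so it is positive on this half-plane. It follows that $\partial_\ell\log\sigma_\ell<0$ for real $\ell\ge1$. This proves the first assertion.

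Put $\kappa=k-\frac32\in[\frac12,\frac32]$. Then
$$|\widehat g|^2=R_\kappa|\widehat G|^2,\qquad R_\kappa=\frac{(\kappa-\alpha/2)^2+\tau^2}{(\kappa+\alpha/2)^2+\tau^2}.$$
The recurrence and reflection formulas for $\Gamma$ give
$$\sigma_0R_{3/2}=\sigma_2,\qquad \sigma_0R_{1/2}=\sigma_1\,\frac{\cosh\pi\tau-\sin(\pi\alpha/2)}{\cosh\pi\tau+\sin(\pi\alpha/2)} .$$
The first identity is (b). For $\alpha\le2$ both right-hand sides are at most $\sigma_1$. Moreover
$$\frac{1-R_\kappa}{1+R_\kappa}=\frac{\alpha\kappa}{\kappa^2+\alpha^2/4+\tau^2}$$
first increases and then decreases in $\kappa>0$. Hence $R_\kappa\le\max(R_{1/2},R_{3/2})$, which proves (c). ∎

## 4. A shape inequality

**Lemma 6.** *If $0<\alpha\le2$, then*
$$q\ge2-\frac{P}{2+\alpha}\qquad\text{on }(0,\infty). \tag{7}$$

*Proof.* Put $n=2+\alpha$, $v=-u'/(ru)=P/(2r^2)$ and $\zeta=r^2-n/v$. Both $v>0$ and $\zeta$ are smooth radial functions on $\mathbb R^5$. Since
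$$\dot\zeta=\frac{2nr^2}{P}\Big(q-2+\frac Pn\Big),$$
we must show that $\zeta$ is nondecreasing.

*Step 1: an equation for $\zeta$.* We have $u'\zeta=r^2u'+nru$. In the sector $\ell=1$, the operator $L_-$ maps $ru$ to $-2u'$, and maps $r^2u'$ to $r^2W'u+2u'+4r(W-\lambda)u$. By (4),
$$J_1(2uu'\zeta)=r\big(\dot X+(4+\alpha)X\big).$$
Adding these and using $\dot Y+3Y=\alpha V$, we get
$$S:=\frac{L_1(u'\zeta)}{ru}=(1+\alpha)(2v+Y)+2\alpha\varepsilon\rho-4\lambda. \tag{8}$$
On the other hand, $L_1u'=0$ gives
$$S=v\Big(\Delta_{\mathbb R^5}\zeta+2\frac{(uv)'}{uv}\zeta'\Big)-\mathcal J\zeta, \tag{9}$$
where
$$\mathcal J\zeta(r)=\int_0^\infty K(r,s)\big(\zeta(r)-\zeta(s)\big)|\rho'(s)|s^3ds .$$
Here $K(r,s)$ is a positive constant times the mean of $|x-y|^{\alpha-5}$ over $|x|=r$, $|y|=s$ in $\mathbb R^5$. It decreases in $r$ for $r>s$. It is nondecreasing in $r$ for $r<s$, because $|x|^{\alpha-5}$ is subharmonic away from $0$ when $\alpha\le2$.

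*Step 2: $\zeta\to+\infty$.* For large $r$, the function $U=ru$ satisfies $U''\ge\frac\lambda2U$ and $U'<0$. Thus $U'^2-\frac\lambda2U^2$ decreases to $0$. This gives $-u'/u\ge\sqrt{\lambda/2}$, and so $\zeta\ge r^2-Cr$.

*Step 3.* Suppose that $\zeta$ is not nondecreasing. By Step 2, $\zeta(r)-\zeta(s)$ attains a positive maximum over $0\le r\le s$, say at $r_1<r_2$. Write $\zeta_i=\zeta(r_i)$. Then $\zeta\le\zeta_1$ on $[0,r_2]$ and $\zeta\ge\zeta_2$ on $[r_1,\infty)$. For $s\ne r_1,r_2$ we have
$$K(r_1,s)(\zeta_1-\zeta(s))\ge K(r_2,s)(\zeta_2-\zeta(s)),$$
for the following reasons.

- If $s<r_1$, then $K(r_1,s)\ge K(r_2,s)$ and $\zeta_1-\zeta(s)\ge(\zeta_2-\zeta(s))^+$.
- If $r_1<s<r_2$, the left side is nonnegative and the right side is nonpositive.
- If $s>r_2$, then $K(r_2,s)\ge K(r_1,s)$ and $\zeta(s)-\zeta_2\ge(\zeta(s)-\zeta_1)^+$.

Hence $\mathcal J\zeta(r_1)\ge\mathcal J\zeta(r_2)$. As a function on $\mathbb R^5$, $\zeta$ has a local maximum at radius $r_1$, even if $r_1=0$, and a local minimum at radius $r_2$. So (9) gives $S(r_1)\le S(r_2)$.

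But $\zeta_1>\zeta_2$ and $r_1<r_2$ force $v(r_1)>v(r_2)$. Since $Y$ and $\rho$ decrease, (8) gives $S(r_1)>S(r_2)$, a contradiction. ∎

## 5. Positivity on a hyperplane

For $2\le k\le3$ define the closed hyperplane
$$\mathcal H_k=\Big\{\phi\in H^1_{\rm rad}:\int_0^\infty u\phi\,r^{k-1}dr=0\Big\}.$$
Thus $\mathcal H_3$ consists of the radial functions that are $L^2$-orthogonal to $u$.

**Proposition 7.** *The form $Q_0$ is strictly positive on the nonzero elements of*

*(a) $\mathcal H_{13/6}$, if $0<\alpha\le2$;*

*(b) $\mathcal H_3$, if $1\le\alpha\le2$ and $\varepsilon>0$;*

*(c) $\mathcal H_3$, if $2\le\alpha<3$.*

### 5.1. Reduction to a local form for $\alpha\le2$

For $\phi\in\mathcal H_k$ put
$$g=u\phi,\qquad h(r)=r^{-k}\int_0^rg(t)t^{k-1}dt,\qquad j=3-k,\qquad s=k-j .$$
Then $g=\dot h+kh$. Let $G=\dot h+jh=g-sh$.

We compute with $\phi\in\mathcal H_k\cap C_c^\infty(0,\infty)$, for which $h\in C_c^\infty(0,\infty)$. Such $\phi$ are dense in $\mathcal H_k$, and convergence in $H^1_{\rm rad}$ implies pointwise convergence of $h$ and $G$ on $(0,\infty)$. By Fatou's lemma, a lower bound for $Q_0$ by a positively weighted $L^2$ norm of $h$ or $G$ therefore extends to all of $\mathcal H_k$. Either bound gives strict positivity, since $h\equiv0$ or $G\equiv0$ forces $\phi=0$.

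Define
$$\mu=h/\rho,\qquad a=-G/\rho,\qquad b=\dot a-qa,\qquad d=\dot\mu+j\mu .$$
Then $f:=\phi/u=s\mu-a$, and
$$P\mu=a+d,\qquad \dot\mu=d-j\mu,\qquad \dot a=b+qa,\qquad \dot d=qd+P(d-j\mu)-b. \tag{10}$$
Since $L_-u=0$,
$$Q_0(\phi)=\int_0^\infty\dot f^2\rho\,dr+2\varepsilon\langle g,g\rangle-2\langle g,J_0g\rangle .$$
Apply Lemma 5(a),(c), and then (2) with $\ell=1$, $F_0=\rho'$. This gives
$$Q_0(\phi)\ge\int_0^\infty\dot f^2\rho\,dr-2\int_0^\infty\frac{W'}{\rho'}G^2r^2dr=\int_0^\infty\big[(\dot a-s\dot\mu)^2+\Omega a^2\big]\rho\,dr. \tag{11}$$

Put $\mathcal D\Phi=\dot\Phi+(1-P)\Phi=(r\rho\Phi)'/\rho$. For compactly supported $\Phi$, this has integral zero against $\rho\,dr$. From (6) and (10),
$$\begin{aligned}
N_1&:=\mathcal D[(q-1)a^2]=\dot a^2+\Omega a^2-(b^2+2ab-a^2),\\
N_2&:=\mathcal D[a(d-2j\mu)]=2\dot a\dot\mu-\big[b(a+d)-ja^2-(1-j)ad+2j(1-j)a\mu\big],\\
N_3&:=\mathcal D[d^2]=(2q+P+1)d^2-2jd(a+d)-2bd,\\
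N_4&:=\mathcal D[\mu^2]=\mu(d-a)+(1-2j)\mu^2 .
\end{aligned}$$
By the first two identities, the right side of (11) equals $\int_0^\infty\mathcal L\rho\,dr$, where
$$\mathcal L=b^2+2ab-a^2-s\big[b(a+d)-ja^2-(1-j)ad+2j(1-j)a\mu\big]+s^2(d-j\mu)^2 .$$

### 5.2. Proof of (a)

Take $k=\frac{13}6$, so that $j=\frac56$ and $s=\frac43$. Then
$$\mathcal L=b^2+\tfrac23ab-\tfrac43bd+\tfrac19a^2+\tfrac29ad-\tfrac{10}{27}a\mu+\tfrac{16}9d^2-\tfrac{80}{27}d\mu+\tfrac{100}{81}\mu^2 .$$
Expanding both sides shows that
$$\mathcal L+\tfrac23N_3-\tfrac{10}{27}N_4=\big(b+\tfrac13a-\tfrac43d\big)^2+\tfrac23(2q+P-4)d^2+\tfrac{20}9\big(d-\tfrac34\mu\big)^2+\tfrac{25}{108}\mu^2 .$$
By (7), $2q+P-4\ge0$. Therefore
$$Q_0(\phi)\ge\frac{25}{108}\int_0^\infty\frac{h^2}{\rho}\,dr,$$
which proves (a).

### 5.3. Proof of (b)

Take $k=3$, so that $j=0$, $s=3$ and $d=\dot\mu$. This time use Lemma 5(b), and then (2) with $\ell=2$, $F_0=\dot\rho$. Since $J_2\dot\rho=\dot V-\dot Y$, we gain a term over (11). For every $\alpha\le2$,
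$$Q_0(\phi)\ge\int_0^\infty\Big[\mathcal L+\frac{2r^2|\dot Y|}{P}a^2\Big]\rho\,dr,\qquad \mathcal L=b^2-ab-3bd-a^2+3ad+9d^2. \tag{12}$$
We need one more total derivative,
$$N_5:=\mathcal D[(q-2)P\mu^2]=2r^2\dot W\mu^2+(a+d)^2+2(q-2)(a+d)d .$$
Here $N_2=2qad+bd-ab+ad$, and so
$$\mathcal L-N_2+2N_3+N_5=(b-4d)^2+(6q+2P-8)d^2+2r^2\dot W\mu^2 .$$
For $\alpha\ge1$, (7) gives $6q+2P-8\ge4$.

Next, $\rho a^2/P=\rho(P\mu-\dot\mu)^2/P\ge-r(\rho\mu^2)'$. Integrating by parts and using $\ddot Y+3\dot Y=\alpha\dot V$, we get
$$\int_0^\infty\frac{2r^2|\dot Y|}{P}a^2\rho\,dr\ge2\int_0^\infty r^3\dot Y(\rho\mu^2)'dr=-2\alpha\int_0^\infty\dot V\rho\mu^2r^2dr .$$
Altogether,
$$Q_0(\phi)\ge2\int_0^\infty\big((\alpha-1)|\dot V|+\varepsilon|\dot\rho|\big)\frac{h^2}{\rho}\,r^2dr,$$
which proves (b).

### 5.4. Proof of (c)

Write $Q_0=\mathsf A-\mathsf B$, where $\mathsf A$ is the form of $L_-+2\varepsilon\rho$ and $\mathsf B(\phi,\psi)=2\langle u\phi,J_0(u\psi)\rangle$. Zero is the simple, isolated, lowest eigenvalue of $L_-$, so $\mathsf A$ is an equivalent scalar product on $\mathcal H_3$. Define $\mathcal T$ on $\mathcal H_3$ by $\mathsf A(\mathcal T\phi,\cdot)=\mathsf B(\phi,\cdot)$. This operator is compact, self-adjoint and nonnegative. We must show that its norm $\nu$ is less than $1$.

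Put $m_\phi(r)=\int_0^ru\phi\,t^2dt$ and $\mathcal C=\{\phi\in\mathcal H_3:m_\phi\ge0\}$. This closed cone spans a dense subspace, because every function in $C_c^\infty(0,\infty)$ is a difference of two nonnegative ones.

We claim that $\mathcal T\mathcal C\subset\mathcal C$. For $\phi\in\mathcal C$, the Newton potential $I_2*(u\phi)=\int_r^\infty m_\phi t^{-2}dt$ is nonnegative and nonincreasing. So is $J_0(u\phi)$, because for $\alpha>2$ it is the convolution of this potential with $I_{\alpha-2}$. Hence $\psi=\mathcal T\phi$ solves
$$(L_-+2\varepsilon\rho)\psi=\Psi u,\qquad \Psi=2J_0(u\phi)-\text{const}\ \text{ nonincreasing}.$$
If $\psi\neq0$, it changes sign. Testing with the restriction of $\psi$ to a nodal interval shows that $\Psi$ has the sign of $\psi$ somewhere in that interval. So all positive nodal intervals lie to the left of all negative ones. Since $m_\psi(\infty)=0$, we get $m_\psi\ge0$, which proves the claim.

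The powers of $\mathcal T/\nu$ converge to the projection onto the top eigenspace. Hence $\mathcal C$ contains an eigenvector $\phi$ with eigenvalue $\nu$. Also $\Lambda u\in\mathcal C$, since $m_{\Lambda u}=r^3\rho/2$. Integration by parts gives $\mathsf B(\phi,\Lambda u)\ge0$ and, by (3),
$$(\nu^{-1}-1)\,\mathsf B(\phi,\Lambda u)=\langle L_0\Lambda u,\phi\rangle=\int_0^\infty\big((\alpha-1)|V'|+\varepsilon|\rho'|\big)m_\phi\,dr>0 .$$
Thus $\nu<1$. ∎

## 6. Proof of Theorem 1

**Spectrum.** Let $u$ be any positive solution. By (3), $Q_0(u)<0$. By Proposition 7, $Q_0$ is positive on a hyperplane, so it cannot be nonpositive on a two-dimensional space. Hence $L_0$ has exactly one negative eigenvalue and trivial kernel.

In the sector $\ell=1$, the local operator $L_--uW'/u'$ annihilates $u'$. Inequality (2) with $F_0=\rho'$ therefore gives
$$Q_1(\phi)\ge\int_0^\infty u'^2\,|(\phi/u')'|^2r^2dr .$$
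So $L_1\ge0$, with kernel spanned by $u'$. For $\ell\ge2$, Lemma 5 and the centrifugal term give $Q_\ell(\phi)>Q_1(\phi)\ge0$ for $\phi\neq0$.

**Existence.** Let $\mathbb S$ be the unit sphere of $(H^1_{\rm rad},\|\cdot\|_\lambda)$, and let $\mathcal P=D-\varepsilon B$. The radial embeddings into $L^4$ and $L^{12/(3+\alpha)}$ are compact. Thus $\mathcal P$ is weakly continuous and has compact gradient. Its gradient on $\mathbb S$ is $\nabla\mathcal P(w)-4\mathcal P(w)w$, so the Palais–Smale condition holds at positive levels.

The map $w\mapsto w/\sqrt{\mathcal P(w)}$ is a bijection from the nonnegative critical points at positive levels onto the positive radial solutions of (1). Moreover,
$$\mathcal P(w(\cdot/R))=R^3\big(R^\alpha D(w)-\varepsilon B(w)\big). \tag{13}$$
So $\sup_{\mathbb S}\mathcal P>0$, and the supremum is attained at a nonnegative function.

**Uniqueness.** At a positive solution $u$, and for $\phi$ orthogonal to $u$ with respect to $\|\cdot\|_\lambda$, the Hessian of $\mathcal P/\|\cdot\|_\lambda^4$ is a negative multiple of $Q_0(\phi)$. By (3), these $\phi$ form the $Q_0$-orthogonal complement of $u$. On this space $Q_0$ is positive by the spectral result. It is then coercive, being a compact perturbation of a coercive form. Hence every nonnegative critical point of $\mathcal P|_{\mathbb S}$ at a positive level is a nondegenerate local maximum.

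Suppose that there are two of them, $z_0$ and $z_1$. Put
$$c=\sup_\gamma\min_t\mathcal P(\gamma(t)),$$
where $\gamma$ runs over the paths in $\mathbb S$ from $z_0$ to $z_1$. Since both points are nondegenerate local maxima, $c<\min_i\mathcal P(z_i)$. Also $c>0$ by (13): dilate $z_0$ by a large factor, follow the segment to the equally dilated $z_1$, undo the dilation, and normalise the path.

Choose paths $\gamma_n$ with $\min\mathcal P\circ\gamma_n\to c$. Replacing them by $|\gamma_n|$, we may take them nonnegative. The minimax principle [7, Theorem 3.2] provides a Palais–Smale sequence at level $c$ whose distance to $\gamma_n$ tends to zero. A subsequence converges to a nonnegative critical point $z$, which is again a nondegenerate local maximum.

Hence $\mathcal P\le c-\delta$ on a small sphere about $z$ that does not enclose $z_0$, for some $\delta>0$. Infinitely many $\gamma_n$ cross this sphere, a contradiction.

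**Analyticity.** The operator $L_0:H^2_{\rm rad}\to L^2_{\rm rad}$ is invertible, so the analytic implicit function theorem gives a local family of solutions. Along this family $0$ remains the lowest eigenvalue of $L_-$, because that eigenvalue is simple and isolated. The solutions therefore stay positive.

**Ground states.** The action of a nontrivial solution is $\frac14\|u\|_\lambda^4/\mathcal P(u)$. By symmetric rearrangement, the supremum of $\mathcal P/\|\cdot\|_\lambda^4$ over $H^1\setminus\{0\}$ equals $\sup_{\mathbb S}\mathcal P$. So a ground state maximises this quotient. Its absolute value does too, and is therefore a positive solution. ∎

## 7. The mass curve

Now let $\varepsilon=1$. The Nehari and Pohožaev identities [13, §3] give
$$T+\lambda M=D-B,\qquad 4T+3B=(3-\alpha)D,\qquad 3\lambda M=\alpha D+T,\qquad 4E=T-\lambda M. \tag{14}$$
They hold for any real multiplier $\lambda$, and they force $\lambda>0$. So every positive solution of prescribed mass is a translate of some $u_\lambda$.

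The inequality $D\le CM^{2\alpha/3}B^{1-\alpha/3}$ gives $\lambda M\le D-B\le C'M^2$. Hence $M(\lambda)\to\infty$ as $\lambda\to\infty$. By scaling,
$$u_\lambda(x)=\lambda^{(2+\alpha)/4}w_\eta(\sqrt\lambda\,x),\qquad M(\lambda)=\lambda^{(\alpha-1)/2}\mathcal M(\eta),\qquad \eta=\lambda^{\alpha/2}, \tag{15}$$
where $\mathcal M(\eta)=\|w_\eta\|_2^2$ is analytic and positive on $[0,\infty)$.

We shall use the implication
$$Q_0>0\text{ on }\mathcal H_3\setminus\{0\}\quad\Longrightarrow\quad M'(\lambda)>0. \tag{16}$$
To prove it, note that $\psi=\partial_\lambda u_\lambda$ solves $L_0\psi=-u$. Thus $\psi$ is $Q_0$-orthogonal to $\mathcal H_3$, and so does not belong to $\mathcal H_3$. Since $Q_0$ has a negative direction, $0>Q_0(\psi)=-M'/(8\pi)$.

### Proof of Theorem 2

(a) Proposition 7(b),(c) and (16) give $M'>0$. By (15), $M\to M_*$ as $\lambda\to0$.

(b) Minimisers exist at every mass above $M_*$ [13, §2.2]. The modulus of a minimiser is a minimiser, hence a positive solution, hence a translate of $u_\lambda$. The minimiser itself lies in the kernel of the corresponding $L_-$, so its phase is constant.

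We have shown that $L_+$ is coercive on $\{u,\partial_1u,\partial_2u,\partial_3u\}^\perp$ and that $L_-$ is coercive on $\{u\}^\perp$. The flow is locally well posed in $H^1$ and conserves mass and energy [2, Ch. 4]. These are the hypotheses of Weinstein's Lyapunov argument [17], which gives orbital stability.

(c) Let $\alpha=1$. At $w_0$ we have $L_0\Lambda w_0=-2w_0$ and $L_0\partial_\eta w_\eta|_{\eta=0}=-w_0^3$. Therefore
$$\mathcal M'(0)=\int w_0^3\Lambda w_0=\tfrac34\|w_0\|_4^4. \tag{17}$$
So $M-M_*\sim\frac34\|w_0\|_4^4\sqrt\lambda$. Integrating $dE=-\frac\lambda2dM$ from $\lambda=0$, where $E$ tends to $0$, gives the second formula. ∎

### Large frequencies

**Lemma 8.** *Let $0<\alpha\le1$. For all large $\lambda$ we have $E(\lambda)<0<M'(\lambda)$. The threshold is uniform for $\alpha$ in compact subsets of $(0,1]$.*

*Proof.* All implied constants below are independent of $\lambda$ and locally uniform in $\alpha$.

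*Step 1: size of the solution.* Choose $R$ with $P(R)=2$. By (7), $r^2(1-4/P)$ is nondecreasing. Hence $P\le4r^2/(R^2+r^2)$ for $r\le R$, and the reverse inequality holds for $r\ge R$. With $\rho_0=\rho(0)$, integration gives
$$\tfrac14\rho_0\mathbf 1_{\{r\le R\}}\le\rho\le4\rho_0(1+r^2/R^2)^{-2}.$$
Consequently
$$M\asymp\rho_0R^3,\quad B\asymp\rho_0^2R^3,\quad D\asymp\rho_0^2R^{3+\alpha},\quad V\lesssim\rho_0R^\alpha(1+r/R)^{\alpha-3}.$$

By (14), $\lambda M\asymp D$ and $B\le D$. Thus $\lambda\asymp\rho_0R^\alpha$, $R\gtrsim1$ and $|\Delta u|\lesssim\lambda u$. Harnack's inequality and the interior gradient estimate give $|u'|\lesssim\sqrt\lambda\,u$, that is, $P\lesssim\sqrt\lambda\,r$. Hence
$$T\lesssim\sqrt\lambda\int|\nabla\rho|\lesssim\sqrt\lambda\,\rho_0R^2\lesssim\lambda^{-1/2}D .$$
For large $\lambda$, (14) now gives $E<0$ and $B\asymp D$. Therefore $R\asymp1$ and $\rho_0\asymp\lambda$.

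Since $\rho(R)-\rho(2R)\gtrsim\lambda$, the formula $-V'/r=I^{[5]}(-\rho'/r)$ gives $|V'|\gtrsim\lambda r(1+r)^{\alpha-5}$. By (5), on any fixed compact subset of $(0,\infty)$,
$$r^2|\dot Y|/P\gtrsim\sqrt\lambda. \tag{18}$$

*Step 2: positivity on $\mathcal H_3$.* Put $\Theta=2q+1-P$. By (7), $\Theta\ge5-2P$, so $\Theta\ge4$ on a fixed interval $(0,r_0]$. By (6), $\Theta=4r^2(W-\lambda)/P-1$. Choose a fixed $r_1>r_0$ beyond which $V\le\lambda/2$. Then $\Theta\le-4$ on $[r_1,\infty)$ for large $\lambda$.

Fix a smooth nonincreasing function $\chi$ that equals $2$ on $(0,r_0/2]$, $0$ on $[r_0,r_1]$ and $-2$ on $[2r_1,\infty)$. Then $\chi\Theta\ge0$ everywhere. In (12) we have
$$2\mathcal L=b^2-3a^2+(a-b+3d)^2+9d^2 .$$
Adding $\mathcal D[\chi a^2]=(\dot\chi+\chi\Theta)a^2+2\chi ab$ and completing the square in $b$, we obtain
$$2Q_0(\phi)\ge\int_0^\infty\Big[\dot\chi+\chi\Theta-\chi^2-3+\frac{4r^2|\dot Y|}P\Big]a^2\rho\,dr .$$
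Outside $[r_0/2,2r_1]$ the bracket is at least $8-4-3=1$. Inside, it is at least $1$ for large $\lambda$ by (18). So $Q_0>0$ on $\mathcal H_3\setminus\{0\}$, and (16) applies. ∎

### Proof of Theorem 3

(a) By (15), $M\to\infty$ as $\lambda\to0$, and $M'$ has the sign of
$$\Xi_\alpha(\eta)=\eta\,\frac{\mathcal M'(\eta)}{\mathcal M(\eta)}-\frac{1-\alpha}{\alpha},$$
which is negative for small $\eta$. Also $B/D\to0$ as $\lambda\to0$. By (14), $T/(\lambda M)\to(3-\alpha)/(1+\alpha)>1$, so $E>0$ for small $\lambda$. Lemma 8 covers large $\lambda$.

(b) The function $M$ is bounded on compact subsets of $(0,\infty)$. By (a), every large value is therefore taken exactly twice: once at small $\lambda$ with $E>0$, and once at large $\lambda$ with $E<0$. The minimiser constructed in [13] is positive and has negative energy. The solutions of types I and II are positive and have positive energy. This identifies all three.

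(c) The kernel $I_\alpha$ depends continuously on $\alpha$ in $L^1+L^\infty$. By Theorem 1 and the implicit function theorem, $\Xi_\alpha\to\Xi_1$ in $C^1_{\rm loc}[0,\infty)$ as $\alpha\to1$. We have $\Xi_1'(0)>0$ by (17), and $\Xi_1>0$ on $(0,\infty)$ by Theorem 2.

Lemma 8 gives $\eta_1$ such that $\Xi_\alpha>0$ on $[\eta_1,\infty)$ for all $\alpha\in[\frac12,1]$. Fix a small $\eta_0>0$. For $\alpha$ close to $1$, the function $\Xi_\alpha$ is strictly increasing on $[0,\eta_0]$ and positive on $[\eta_0,\eta_1]$. Since $\Xi_\alpha(0)<0$, it has exactly one zero. ∎
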